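# A short proof that $H_{par}$ is a Hopf algebroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Batista and Vercruysse proved that the algebra $H_{par}$, which classifies the partial representations of a Hopf algebra $H$ with bijective antipode, is a Hopf algebroid. We give a short, self-contained proof over any commutative ring. The coproduct is obtained from an ordinary $H$-coaction by one identity. The counits are then defined by the antipode axioms, and their properties follow formally. We also reprove the smash product decomposition of $H_{par}$ and the description of symmetric partial actions as algebra objects.

## 1. The theorem and what is new

Let $H$ be a Hopf algebra over a commutative ring $k$, with antipode $S$ and coproduct $h\mapsto h_1\otimes h_2$ (summation understood). Algebras are unital unless stated otherwise. For a linear map $h\mapsto[h]$ from $H$ to an algebra, put
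$$e(h)=[h_1][Sh_2],\qquad \tilde e(h)=[Sh_1][h_2].$$
The map is a *partial representation* if, for all $g,h\in H$,

- (PR1) $[1]=1$,
- (PR2) $[h]\,e(g)=[hg_1][Sg_2]$,
- (PR3) $e(h)\,[g]=[h_1][S(h_2)g]$,
- (PR4) $[h]\,\tilde e(g)=[hS(g_1)][g_2]$,
- (PR5) $\tilde e(h)\,[g]=[Sh_1][h_2g]$.

Let $P=H_{par}$ be the tensor algebra of $H$ modulo these relations. Thus every partial representation extends uniquely to an algebra map on $P$. Let $A$ and $\tilde A$ be the subalgebras of $P$ generated by the $e(h)$ and the $\tilde e(h)$, respectively.

The algebra $P$ is spanned by *words* $w=[h^1]\cdots[h^n]$. For a word with given letters, write
$$w_1\otimes w_2=[h^1_1]\cdots[h^n_1]\otimes[h^1_2]\cdots[h^n_2].$$

**Theorem 1** ([ABV, Theorem 4.10]). *Suppose that $S$ is bijective. Then $\sigma[h]=[Sh]$ defines an anti-automorphism of $P$ exchanging $A$ and $\tilde A$, and $P$ is a Hopf algebroid over $A$ and $\tilde A$ with antipode $\sigma$. The source maps $s,\tilde s$ are the inclusions, the target maps are $t=\sigma^{-1}|_A$ and $\tilde t=\sigma^{-1}|_{\tilde A}$, and*
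$$\Delta_l(w)=w_1\otimes_Aw_2,\qquad \Delta_r(w)=w_1\otimes_{\tilde A}w_2,$$
$$\varepsilon_l(w)=e(h^1_1)\,e(h^1_2h^2_1)\cdots e(h^1_nh^2_{n-1}\cdots h^n),$$
$$\varepsilon_r(w)=\tilde e(h^1h^2_1\cdots h^n_1)\,\tilde e(h^2_2\cdots h^n_2)\cdots\tilde e(h^n_n).$$

### Previous work

For a finite group, Dokuchaev, Exel and Piccione identified the partial group algebra with a groupoid algebra [DEP]. Theorem 1 and its two companions, Theorems 5 and 6 below, are due to Alves, Batista and Vercruysse [ABV]. Saracco later observed that (PR4) and (PR5) are redundant [ABCQV, Lemma 2.11]. There is a dual theory [ABCQV] and an extension to weak Hopf algebras [CQT], neither of which is treated here.

The simplest earlier proof of Theorem 1 known to me is that of [ABV], shortened by Saracco's observation. It first constructs a partial action on $A$ and identifies $P$ with a partial smash product. It then constructs $\Delta_l$ by checking the defining relations of $P$ inside a Takeuchi product. Finally it verifies the counit and antipode axioms by separate calculations with the word formulas above.

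### What is new

The statements are those of [ABV]. The proof is simpler in three ways.

1. **No defining relation of $P$ is checked in a tensor product over $A$.** We define $\Delta_l$ as a composite $P\to P\otimes H\to P\otimes_AP$. The second map involves $h\mapsto[h]$, which is not multiplicative. However, the first tensor factor absorbs the defect:
$$[h_1]x\otimes_A[h_2][g]=[h_1]x\otimes_A[h_2g]\qquad(x\in P).\tag{$\star$}$$
This identity has a one-line proof and makes $\Delta_l$ multiplicative.

2. **The counit and antipode calculations disappear.** We define the counits by the antipode axioms. Their bilinearity and product laws then follow from the properties of the coproducts.

3. **Partial actions and partial smash products are not used.** The smash product theorem becomes a separate, short consequence of the same coaction.

The elementary ingredients are known, and all are reproved below. Lemma 2 combines Saracco's observation with rules from [ABV, §4.2]. The map $\sigma$ is from [ABV]. The coaction is that of [BHV, Lemma 2.1], where it is used to tensor partial modules with global ones. Passing from a left to a right bialgebroid along a bijective antipode is standard [BS].

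### The axioms

We use Böhm's definition [B], as in [ABV]. A *left bialgebroid* has an algebra map $s:A\to P$ and an anti-algebra map $t:A\to P$ with commuting images. These make $P$ an $A$-bimodule, with $(a,x,a')\mapsto s(a)t(a')x$. So in $P\otimes_AP$ we have
$$t(a)x\otimes_Ay=x\otimes_As(a)y.$$
The *Takeuchi product* $P\times_AP$ consists of the elements $X\in P\otimes_AP$ such that
$$X\,(t(a)\otimes1)=X\,(1\otimes s(a))\qquad(a\in A).$$
It suffices to test this condition on algebra generators of $A$. Under factorwise multiplication, $P\times_AP$ is an algebra and $P\otimes_AP$ is a left module over it. One requires:

- (L1) $\Delta_l:P\to P\times_AP$ is an $A$-bilinear, coassociative algebra map.
- (L2) $\varepsilon_l:P\to A$ is an $A$-bilinear counit for $\Delta_l$, and $\varepsilon_l(1)=1$.
- (L3) $\varepsilon_l(xy)=\varepsilon_l(x\,s\varepsilon_l(y))=\varepsilon_l(x\,t\varepsilon_l(y))$.

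A *right bialgebroid* $(P,\tilde A,\tilde s,\tilde t,\Delta_r,\varepsilon_r)$ is defined by reversing the order of all products and all tensor factors. In particular,
$$x\tilde s(b)\otimes_{\tilde A}y=x\otimes_{\tilde A}y\tilde t(b).$$

A *Hopf algebroid* has both structures and an anti-algebra map $\sigma:P\to P$ satisfying the following, where $\mu$ is multiplication:

- (H1) $s\varepsilon_l\tilde t=\tilde t$, $\ t\varepsilon_l\tilde s=\tilde s$, $\ \tilde s\varepsilon_rt=t$, $\ \tilde t\varepsilon_rs=s$.
- (H2) $(\Delta_l\otimes\mathrm{id})\Delta_r=(\mathrm{id}\otimes\Delta_r)\Delta_l$ and $(\Delta_r\otimes\mathrm{id})\Delta_l=(\mathrm{id}\otimes\Delta_l)\Delta_r$.
- (H3) $\sigma(t(a)\,x\,\tilde t(b))=\tilde s(b)\,\sigma(x)\,s(a)$.
- (H4) $\mu(\mathrm{id}\otimes\sigma)\Delta_r=s\varepsilon_l$ and $\mu(\sigma\otimes\mathrm{id})\Delta_l=\tilde s\varepsilon_r$.

Throughout, $g,h,h'\in H$, $\ a,a'\in A$, $\ b\in\tilde A$ and $x,y\in P$.

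## 2. Elementary rules

**Lemma 2.** *A linear map satisfying (PR1)–(PR3) also satisfies (PR4), (PR5) and*
$$[h][g]=e(h_1)[h_2g]=[hg_1]\,\tilde e(g_2),\tag{1}$$
$$[h]\,e(g)=e(h_1g)[h_2],\tag{2}$$
$$e(g)[Sh]=[Sh_1]\,e(h_2g).\tag{3}$$
*Moreover, every $e(g)$ commutes with every $\tilde e(h)$.*

*Proof.* By (PR3), $e(h_1)[h_2g]=[h_1][S(h_2)h_3g]=[h][g]$, which is the first equality of (1). Together with (PR2), it gives (2):
$$[h]e(g)=[hg_1][Sg_2]=e(h_1g_1)[h_2g_2S(g_3)]=e(h_1g)[h_2].$$
In turn, (2) gives (3):
$$[Sh_1]e(h_2g)=e(S(h_2)h_3g)[Sh_1]=e(g)[Sh].$$
By (2) and (3),
$$\tilde e(h)e(g)=[Sh_1]e(h_2g)[h_3]=e(g)\tilde e(h).$$

Setting $g=1$ in (2) and (3) gives
$$e(h_1)[h_2]=[h],\qquad [Sh_1]e(h_2)=[Sh].\tag{4}$$
Now (PR4) follows from (4) and (PR2), and (PR5) follows from the first equality of (1) and (4):
$$[hS(g_1)][g_2]=[hS(g_1)]e(g_2)[g_3]=[hS(g_1)g_2][Sg_3][g_4]=[h]\tilde e(g),$$
$$\tilde e(h)[g]=[Sh_1]e(h_2)[h_3g]=[Sh_1][h_2g].$$
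Finally, (PR4) gives $[hg_1]\tilde e(g_2)=[hg_1S(g_2)][g_3]=[h][g]$. ∎

Thus $A$ and $\tilde A$ commute. By (1) and induction on word length, $P$ is spanned by the elements $a[h]$.

**Lemma 3.**

(a) *There is an algebra map $\rho:P\to P\otimes H$ with $\rho[h]=[h_1]\otimes h_2$ and $\rho(a)=a\otimes1$.*

(b) *If $S$ is bijective, there are mutually inverse anti-automorphisms $\sigma^{\pm1}$ of $P$ with $\sigma^{\pm1}[h]=[S^{\pm1}h]$. They satisfy $\sigma^{\pm1}(e(h))=\tilde e(S^{\pm1}h)$, so they exchange $A$ and $\tilde A$.*

*Proof.* In each case (PR1) is clear, and by Lemma 2 it suffices to check (PR2) and (PR3).

(a) For $\pi(h)=[h_1]\otimes h_2$, cancelling $g_2S(g_3)$ in the second factor gives
$$\pi(hg_1)\,\pi(S(g_2)h')=[h_1g_1][S(g_2)h'_1]\otimes h_2h'_2.$$
For $h=h'=1$ this says $\pi(g_1)\pi(Sg_2)=e(g)\otimes1$. For $h'=1$ the right side is $\pi(h)(e(g)\otimes1)$, which proves (PR2). For $h=1$ it is $(e(g)\otimes1)\pi(h')$, which proves (PR3).

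(b) Let $S'=S^{\pm1}$, which reverses both products and coproducts. For the map $h\mapsto[S'h]$ into $P^{op}$, conditions (PR2) and (PR3) at $(h,g)$ are exactly the relations (PR5) and (PR4) of $P$ at $(S'g,S'h)$. The resulting anti-algebra map sends $e(h)$ to $[SS'h_2][S'h_1]=\tilde e(S'h)$. The two maps are mutually inverse on generators. ∎

## 3. Proof of Theorem 1

Define $s,t,\tilde s,\tilde t$ as in the theorem. The maps $s,\tilde t$ have image $A$, and $t,\tilde s$ have image $\tilde A$. So each source commutes with its target. Axiom (H3) holds because $\sigma t=s$ and $\sigma\tilde t=\tilde s$. Applying $\sigma^{-1}$ to (3) gives
$$[h]\,t(e(g))=t(e(h_2g))[h_1],\qquad\text{in particular}\qquad[h]=t(e(h_2))[h_1].\tag{5}$$

### The left coproduct

Write $\rho(x)=x_{\langle0\rangle}\otimes x_{\langle1\rangle}$, and define the linear map
$$\Delta_l:P\to P\otimes_AP,\qquad\Delta_l(x)=x_{\langle0\rangle}\otimes_A[x_{\langle1\rangle}].$$

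**Proposition 4.** *$\Delta_l$ is an algebra map into $P\times_AP$, and*
$$\Delta_l(w)=w_1\otimes_Aw_2,\qquad\Delta_l(a)=a\otimes_A1,\qquad\Delta_l(b)=1\otimes_Ab.\tag{6}$$

*Proof.* The element $\Delta_l[h]=[h_1]\otimes_A[h_2]$ lies in $P\times_AP$, since (5) and (2) give
$$[h_1]t(e(g))\otimes_A[h_2]=[h_1]\otimes_Ae(h_2g)[h_3]=[h_1]\otimes_A[h_2]e(g).$$
Identity $(\star)$ follows from (1) and (5):
$$[h_1]x\otimes_A[h_2][g]=[h_1]x\otimes_Ae(h_2)[h_3g]=t(e(h_2))[h_1]x\otimes_A[h_3g]=[h_1]x\otimes_A[h_2g].$$
Since $\rho$ is multiplicative, $(\star)$ gives
$$\Delta_l([h]x)=[h_1]x_{\langle0\rangle}\otimes_A[h_2x_{\langle1\rangle}]=\Delta_l[h]\;\Delta_l(x).$$
By induction, $\Delta_l(w)=\Delta_l[h^1]\cdots\Delta_l[h^n]$. So $\Delta_l$ is an algebra map into $P\times_AP$, and the first formula of (6) holds.

The second formula holds because $\rho(a)=a\otimes1$. It suffices to check the third on generators. Using $\tilde e(h)=t(e(Sh))$ and then the first identity of (4), we get
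$$\Delta_l(\tilde e(h))=\tilde e(h_2)\otimes_A[Sh_1][h_3]=1\otimes_Ae(Sh_2)[Sh_1][h_3]=1\otimes_A\tilde e(h).\qquad∎$$

### The right coproduct and coassociativity

The anti-automorphism $\tau(x\otimes y)=\sigma(y)\otimes\sigma(x)$ of $P\otimes P$ carries the relations defining $\otimes_A$ onto those defining $\otimes_{\tilde A}$. It therefore induces a bijection $P\otimes_AP\to P\otimes_{\tilde A}P$, which restricts to an anti-isomorphism of the Takeuchi products. Put
$$\Delta_r=\tau\Delta_l\sigma^{-1}.$$
This is an algebra map. Since $S$ reverses coproducts and $\sigma$ exchanges $A$ and $\tilde A$, it satisfies the same formulas (6), with $\otimes_{\tilde A}$ in place of $\otimes_A$.

Both coproducts thus turn multiplication by $a$, on either side, into multiplication in the first factor. They turn multiplication by $b$ into multiplication in the second factor. Hence both are bilinear for both bimodule structures, and all composites in (H2) and in the two coassociativity laws are defined. Each composite sends a word to the class of
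$$[h^1_1]\cdots[h^n_1]\otimes[h^1_2]\cdots[h^n_2]\otimes[h^1_3]\cdots[h^n_3].$$
This proves (L1) and (H2).

### The counits

Since $\sigma\tilde t=\tilde s$ and $\sigma t=s$, the maps $x\otimes_{\tilde A}y\mapsto x\sigma(y)$ and $x\otimes_Ay\mapsto\sigma(x)y$ are well defined. We may therefore *define* maps $P\to P$ by
$$\varepsilon_l=\mu(\mathrm{id}\otimes\sigma)\Delta_r,\qquad\varepsilon_r=\mu(\sigma\otimes\mathrm{id})\Delta_l.$$
Once we know that they take values in $A$ and $\tilde A$, axiom (H4) holds by definition.

Clearly $\varepsilon_l(1)=1$ and $\varepsilon_l[h]=e(h)$. Write $\Delta_r(x)=x^{(1)}\otimes_{\tilde A}x^{(2)}$. Multiplicativity of $\Delta_r$ gives
$$\varepsilon_l(xy)=x^{(1)}\,\varepsilon_l(y)\,\sigma(x^{(2)}).\tag{7}$$
The remaining left bialgebroid axioms follow.

- **Bilinearity.** As $\Delta_r(a\,t(a'))=a\otimes_{\tilde A}t(a')$, formula (7) gives $\varepsilon_l(a\,t(a')\,y)=a\,\varepsilon_l(y)\,a'$. In particular $\varepsilon_l(a[h])=a\,e(h)$, so $\varepsilon_l$ takes values in $A$. Also $\varepsilon_ls=\varepsilon_lt=\mathrm{id}_A$.
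- **Counit laws.** By left $A$-linearity it suffices to check these on $[h]$. There they read $e(h_1)[h_2]=[h]=t(e(h_2))[h_1]$, which holds by (4) and (5).
- **Axiom (L3).** By (7), $\varepsilon_l(xy)$ depends on $y$ only through $\varepsilon_l(y)$. The elements $y$, $s\varepsilon_l(y)$ and $t\varepsilon_l(y)$ have the same image under $\varepsilon_l$.

So $P$ is a left bialgebroid. Next, $\Delta_l(\sigma w)=\sigma(w_2)\otimes_A\sigma(w_1)$ by (6), and hence
$$\varepsilon_r(\sigma w)=\sigma^2(w_2)\,\sigma(w_1)=\sigma\big(w_1\sigma(w_2)\big)=\sigma(\varepsilon_l(w)).$$
Thus
$$(\tilde s,\tilde t,\Delta_r,\varepsilon_r)=(\sigma s\sigma^{-1},\ \sigma t\sigma^{-1},\ \tau\Delta_l\sigma^{-1},\ \sigma\varepsilon_l\sigma^{-1}).$$
This transport reverses all products and all tensor factors, so it turns the left bialgebroid over $A$ into a right bialgebroid over $\tilde A$.

Since $\varepsilon_ls=\varepsilon_lt=\mathrm{id}_A$, the map $s\varepsilon_l$ fixes $A$ pointwise and $t\varepsilon_l$ fixes $\tilde A$ pointwise. These are the first two identities of (H1). Conjugation by $\sigma$ gives the other two.

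Finally, we have $\varepsilon_l(a[h])=a\,e(h)$ and, by transport, $\varepsilon_r([h]b)=\tilde e(h)\,b$. Repeated use of (1) gives
$$w=e(h^1_1)\,e(h^1_2h^2_1)\cdots[h^1_nh^2_{n-1}\cdots h^n]=[h^1h^2_1\cdots h^n_1]\,\tilde e(h^2_2\cdots h^n_2)\cdots\tilde e(h^n_n).$$
So the counits are those stated in the theorem. ∎

## 4. The two companion theorems

Theorem 1 is now proved. For completeness we derive the other two structure theorems of [ABV].

A *symmetric partial action* of $H$ on an algebra $R$ (see [CJ, ABV]) is a linear map $h\otimes r\mapsto h\cdot r$ such that

- (PA1) $1\cdot r=r$,
- (PA2) $h\cdot(rr')=(h_1\cdot r)(h_2\cdot r')$,
- (PA3) $h\cdot(g\cdot r)=(h_1\cdot1)(h_2g\cdot r)$,
- (PA4) $h\cdot(g\cdot r)=(h_1g\cdot r)(h_2\cdot1)$.

Give $R\otimes H$ the possibly nonunital product $(r\otimes h)(r'\otimes g)=r(h_1\cdot r')\otimes h_2g$. The *partial smash product* is $\underline{R\#H}=(R\otimes H)(1\otimes1)$.

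**Theorem 5** ([ABV, Theorem 4.8]). *For any Hopf algebra $H$, the formula $h\cdot a=[h_1]a[Sh_2]$ defines a symmetric partial action on $A$, and $P\cong\underline{A\#H}$.*

*Proof.* We use only Lemmas 2 and 3(a), so $S$ need not be bijective. As in the Larson–Sweedler fundamental theorem of Hopf modules, put $E(x)=x_{\langle0\rangle}[Sx_{\langle1\rangle}]$. Then $E(a[h])=a\,e(h)$, so $E(P)\subseteq A$. In particular $h\cdot a=E([h]a)\in A$. Also $h\cdot1=e(h)$, and (PA1) is clear.

The identities (4) can be read as $[h_1]\tilde e(h_2)=[h]$ and $\tilde e(h_1)[Sh_2]=[Sh]$. Since $A$ and $\tilde A$ commute, (PR5) gives
$$[h]a[g]=[h_1]\,a\,\tilde e(h_2)[g]=(h_1\cdot a)[h_2g].\tag{8}$$
The case $g=1$ yields (PA2). By (8) we have $[g_1]a[S(g_2)h']=(g\cdot a)[h']$. With (1), this gives (PA3):
$$e(h_1)(h_2g\cdot a)=[h_1][g_1]a[S(g_2)S(h_2)]=[h_1](g\cdot a)[Sh_2].$$
Again by (1), (4) and (8),
$$[h](g\cdot a)=[hg_1]\tilde e(g_2)\,a[Sg_3]=[hg_1]a[Sg_2]=(h_1g\cdot a)[h_2].$$
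Hence $[h_1](g\cdot a)[Sh_2]=(h_1g\cdot a)e(h_2)$, which is (PA4).

Define $\Phi:A\otimes H\to P$ and $\Psi:P\to A\otimes H$ by
$$\Phi(a\otimes h)=a[h],\qquad\Psi(x)=E(x_{\langle0\rangle})\otimes x_{\langle1\rangle}.$$
By (8), $\Phi$ is multiplicative. Moreover
$$\Psi(a[h])=a\,e(h_1)\otimes h_2=(a\otimes h)(1\otimes1).$$
So $\Psi$ has image $\underline{A\#H}$, and $\Phi\Psi=\mathrm{id}$ by (4). Therefore $\Phi$ restricts to an algebra isomorphism $\underline{A\#H}\to P$. ∎

Now let $S$ be bijective. A *partial $H$-module* is a $k$-module $M$ with a partial representation in $\operatorname{End}_k(M)$, that is, a left $P$-module. As for any left bialgebroid [B], these modules form a monoidal category. Each is an $A$-bimodule through $s$ and $t$, and $P$ acts on $M\otimes_AN$ through $\Delta_l$. The unit object is $A$, with $x\triangleright a=\varepsilon_l(xa)$. By (7), $[h]\triangleright a=h\cdot a$.

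**Theorem 6** ([ABV, Theorem 5.6]). *The category of algebra objects in partial $H$-modules is isomorphic to the category of symmetric partial actions of $H$ and equivariant algebra maps.*

*Proof.* An algebra object is a $k$-algebra $R$ with a $P$-module structure $\triangleright$ and an algebra map $\eta:A\to R$, subject to two conditions:

- $s(a)$ and $t(a)$ act as left and right multiplication by $\eta(a)$;
- $\eta$ and the product $R\otimes_AR\to R$ are $P$-linear.

Given such an object, put $h\cdot r=[h]\triangleright r$. Then (PA1) and (PA2) hold, and $h\cdot1=\eta(e(h))$. So (1) gives (PA3). Since $t(e(h))=\tilde e(S^{-1}h)=[h_2][S^{-1}h_1]$, relation (PR5) yields
$$t(e(h_2))[h_1g]=[h_3][S^{-1}(h_2)h_1g]=[h][g],$$
which gives (PA4).

Conversely, take a symmetric partial action on $R$. By (PA3),
$$hg_1\cdot(S(g_2)h'\cdot r)=(h_1g\cdot1)(h_2h'\cdot r).$$
The case $h=h'=1$ shows that $e(g)$ acts as left multiplication by $g\cdot1$. The case $h=1$ is then (PR3). The case $h'=1$ is (PR2), because (PA2) and (PA4) give
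$$h\cdot((g\cdot1)r)=(h_1g\cdot1)(h_2\cdot1)(h_3\cdot r)=(h_1g\cdot1)(h_2\cdot r).$$
By Lemma 2, $R$ is a $P$-module. By (PA4),
$$t(e(h))\triangleright r=h_2\cdot(S^{-1}(h_1)\cdot r)=r\,(h\cdot1).$$
Since the $e(h)$ generate $A$, it follows that $\eta(a)=a\triangleright1$ is an algebra map, and that $s(a)$ and $t(a)$ act as left and right multiplication by $\eta(a)$. The product is $P$-linear by (PA2). The map $\eta$ is $P$-linear by (8):
$$[h]\triangleright\eta(a)=(h_1\cdot a)[h_2]\triangleright1=\eta\big((h_1\cdot a)e(h_2)\big)=\eta(h\cdot a).$$

The two constructions are mutually inverse, because the $[h]$ generate $P$ and $\eta(a)=a\triangleright1$ holds in every algebra object. For the same reasons, the morphisms on both sides are exactly the $H$-equivariant algebra maps. ∎
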